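\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{main}{Main Theorem}
\def\lie#1{\mathfrak{#1}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\pr{\operatorname{pr}}
\def\SU{\operatorname{SU}}
\def\SL{\operatorname{SL}}
\def\Int{\operatorname{Int}}
\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\title{A Borel--Remmert theorem for compact homogeneous CR-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
\noindent
We determine, in every CR-codimension, which compact homogeneous CR-manifolds with a dense CR-orbit can be embedded in a compact K\"ahler manifold. Up to finite coverings they are the orbits of compact groups in projectivized homogeneous vector bundles over complex tori. They embed in projective space exactly when the torus can be chosen to be an Abelian variety. The given embedding is only assumed to be smooth, and neither equivariance nor the existence of a globalization is required. If a compact group acts transitively, no hypothesis on the CR-orbits is needed and embeddability is decided by an explicit group-theoretic criterion.
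\end{abstract}

\section{Introduction}

This paper is concerned with compact CR-manifolds $M=G/H$ on which a connected Lie group $G$ acts transitively by CR-automorphisms. If $M$ is a complex manifold, then by the theorem of Borel and Remmert \cite{BR} it is K\"ahler precisely when it is the product of a torus and a flag manifold. We study the corresponding question in arbitrary CR-codimension: which $M$ occur as CR-submanifolds of a compact K\"ahler manifold, or of a projective space? By an \emph{embedding} in a complex manifold $Z$ we mean a $C^\infty$ embedding $f:M\to Z$ with $(df)^{-1}(T^{0,1}Z)=T^{0,1}M$. The group is not assumed to act on $Z$.

\bigskip\noindent
The models are the following. Let $E$ be a holomorphic vector bundle over a compact complex torus, possibly a point, which is \emph{homogeneous}, i.e., isomorphic to all of its translates. Then $\PP(E)$ is a compact K\"ahler manifold. An orbit of a connected compact group of automorphisms of $\PP(E)$ will be called a \emph{standard orbit}.

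\begin{main}
Let $M$ be a compact homogeneous CR-manifold with a dense CR-orbit. Then $M$ embeds in a compact K\"ahler manifold if and only if it is finitely covered by a standard orbit. It embeds in a projective space if and only if it is finitely covered by a standard orbit over an Abelian variety.
\end{main}

\noindent
The hypothesis says that all real-valued CR-functions on $M$ are constant. It holds for manifolds of finite type and for Levi flat manifolds with dense leaves. Some such condition is needed, since every compact homogeneous space, given the zero CR-structure, embeds in projective space. In general the closures of the CR-orbits are the fibers of an equivariant fibration of $M$, and the theorem applies to these fibers. The embedding problem for the total space is solved here when a compact group acts transitively, but not in general.

\bigskip\noindent
The second section fixes the notation. In the third section we assume only that $M$ lies in some K\"ahler manifold, not necessarily compact. Using the $\lie g$-anticanonical fibration we show that, if the CR-orbits are dense, a finite covering of $M$ is homogeneous under a compact group.

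\bigskip\noindent
The fourth section contains the main analytic tool. Suppose that a Stein domain in the complexification of a compact group is invariant under that group on the left and under a complex one-parameter group on the right. We show that it is then invariant under the Jordan components of the one-parameter group.

\bigskip\noindent
In the fifth section a given embedding is continued meromorphically to such a domain. This shows that $M$ can be globalized and that the complex isotropy group is algebraic in the directions where this is possible. The outcome is a necessary and sufficient criterion, Theorem \ref{criterion}. In the last section we deduce the Main Theorem, treat manifolds with finite fundamental group, prove an analogue of the reduction theorem of Grauert and Remmert \cite{GR}, and give examples.

\bigskip\noindent
We finish with a guide to earlier work. Our starting point is the paper \cite{GH} of Gilligan and Huckleberry. They prove a reduction to compact groups and a splitting theorem for compact \emph{orbits of linear groups} in projective space (Theorems 4.1 and 4.2), study globalization in codimension at most two, and show in the K\"ahlerian parallelizable case that the maximal complex ideal is solvable (Theorem 6.2). CR-solvmanifolds in K\"ahler manifolds were characterized by Gilligan and Oeljeklaus \cite{GO}. For hypersurfaces see \cite{MN,AHR,Ri,AS} and the recent paper \cite{F}. Sufficient conditions for equivariant embeddings in higher codimension are given in \cite{AMN,HY}, and holomorphic extension from compact group orbits is studied in \cite{KZ}.

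The algebraicity statements closest to ours are those of Berteloot and Oeljeklaus \cite{BO} and of Gilligan, Miebach and Oeljeklaus \cite{GMO}. There an entire homogeneous space of a complex reductive group is assumed to be K\"ahler. In our situation the existence of such a space has to be proved, and a K\"ahler metric near $M$ does not suffice. The basic non-embeddable example is due to Rossi \cite{Ros}.

\section{Basics on homogeneous CR-manifolds}

\subsection{CR-orbits}

Throughout, $M=G/H$ is compact, $G$ is connected and $o=eH$. The action need not be effective. We write $T^{CR}M$ for the holomorphic tangent bundle, $\mathcal J$ for complex structures, and $\xi_M$ for the vector field defined by $\xi\in\lie g^\CC=\lie g\otimes\CC$. Put
$$
\lie q=\{\xi\in\lie g^\CC:\xi_M(o)\in T^{0,1}M\},\qquad
\lie d=\{\xi\in\lie g:\xi_M(o)\in T^{CR}M\}.
$$
Then $\lie q$ is an $\Ad(H)$-invariant complex subalgebra which determines the CR-structure, $\lie q\cap\lie g=\lie h$, and $\lie d^\CC=\lie q+\bar{\lie q}$. For an orbit in a complex manifold, $\lie q$ is the isotropy algebra of the infinitesimal action of $\lie g^\CC$.

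Let $\lie u$ be the subalgebra generated by $\lie d$, and $G_{\lie u}\subset G$ the corresponding connected subgroup. It is normalized by $H$, and the CR-orbit through $o$ is $G_{\lie u}\cdot o$. The fibers of $G/H\to G/\overline{G_{\lie u}H}$ are the closures of the CR-orbits. Thus $M$ has a dense CR-orbit if and only if $G_{\lie u}H$ is dense in $G$, a property which is inherited by finite coverings. In that case \emph{every subspace of $\lie g$ which is invariant under $\ad(\lie d)$ and $\Ad(H)$ is an ideal}. In particular $\lie u$ is then an ideal.

\subsection{The $\lie g$-anticanonical fibration}

Let $J=\{g\in G:\Ad(g)\lie q=\lie q\}$. The map $G/H\to G/J$ is the $\lie g$-anticanonical fibration \cite{AHR,Ri,GH}. Its base is the compact orbit of $\lie q$ in a Grassmannian of $\lie g^\CC$. Its fiber is $L/\Gamma$, where $L=J/H^\circ$ and $\Gamma=H/H^\circ$ is a cocompact discrete subgroup. The group $L$ acts on $G/H^\circ$ from the right by CR-automorphisms. We use the $\Ad(L)$-invariant ideals
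$$
\lie m=(\lie j\cap\lie d)/\lie h\ \subset\ \lie e=(\lie j\cap\lie u)/\lie h\ \subset\ \lie l .
$$
If $\xi\in\lie j$, $\eta\in\lie g$ and $\xi+i\eta\in\lie q$, then $\eta$ also normalizes $\lie q$. Hence $\lie m$ is a complex subspace of $T^{CR}_oM$. In $\lie m^\CC=\lie m^{1,0}\oplus\lie m^{0,1}$ the summands are $\Ad(L)$-invariant ideals, so they commute, and $\lie m$ is a complex Lie algebra.

\begin{lemma}\label{fixed}
Let $\lie b$ be a solvable Lie algebra of endomorphisms of a complex vector space $W$. Assume that $\lie b$ is complex or that its elements have only real eigenvalues. Then every nonempty compact subset of $\PP(W)$ which is invariant under $\exp\lie b$ contains a fixed point.
\end{lemma}
\begin{proof}
By induction an ideal of codimension one has a nonempty compact fixed set. Let $A$ span a complement to this ideal. In the complex case multiply $A$ by a scalar so that distinct eigenvalues have distinct real parts. For $x$ in the fixed set, $\lim_{t\to+\infty}e^{tA}x$ exists and is fixed by $\lie b$.
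\end{proof}

\noindent
We apply this to Grassmannians. Note that an ideal of $\lie g$ which fixes one point of a $G$-orbit fixes all of its points.

\section{Reduction to compact groups}

A \emph{CR-K\"ahler form} on $M$ is a closed real $2$-form whose restriction to $T^{CR}M$ is positive of type $(1,1)$.

\begin{theorem}\label{reduction}
For a compact homogeneous CR-manifold $M$ with a dense CR-orbit the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ embeds in a K\"ahler manifold, not necessarily compact.
\item[(b)] $M$ has a CR-K\"ahler form.
\item[(c)] A finite covering $M'$ of $M$ is homogeneous under a compact group of CR-automorphisms which preserves a CR-K\"ahler form.
\end{enumerate}
If $M$ embeds in a compact K\"ahler manifold, or in a projective space, then $M'$ can be chosen with the same property.
\end{theorem}

\noindent
In particular $\pi_1(M)$ is then virtually Abelian. The main implication is (b)$\Rightarrow$(c), and we prepare it by four lemmas. In these $G$ is simply connected, $M$ has a dense CR-orbit and $\omega$ is a CR-K\"ahler form.

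\subsection{The ideal $\lie u$}

Let $\lie v$ be the largest solvable ideal of $\lie g$ which is contained in $\lie d$.

\begin{lemma}\label{structure}
\begin{enumerate}
\item[(1)] The ideal $\lie v$ and the nilradical of $\lie g$ are contained in $\lie j$.
\item[(2)] $\lie u/\lie v$ is the direct sum of a semisimple ideal and its center $\lie z$, and $G$ acts on $\lie z$ through a relatively compact group.
\item[(3)] There is a Levi subalgebra $\lie s$ of $\lie u$ with an Iwasawa decomposition $\lie s=\lie k\oplus\lie a\oplus\lie n$ such that $\lie a+\lie n\subset\lie j\cap\lie d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For the nilradical this follows from Lemma \ref{fixed}. Let $\xi\in\lie v$ and $g\in G$. Since $\Ad(g^{-1})\xi\in\lie d$, there is $\eta\in\lie g$ with $\xi+i\eta\in\Ad(g)\lie q$. So the vector fields of $i\xi$ and $\eta$ on the Grassmannian agree at the point $\Ad(g)\lie q$. Thus $\lie v^\CC$ is tangent to the compact manifold $G/J$, and Lemma \ref{fixed} applies again.

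(2) Let $\lie w$ be the preimage in $\lie g$ of the nilradical of $\lie g/\lie v$. The $G$-orbit of $\lie d/\lie v$ in the Grassmannian of $\lie g/\lie v$ is compact, so $\lie w$ normalizes $\lie d$ by Lemma \ref{fixed}. Hence $[\lie d,\lie w]\subset\lie d\cap\lie w$. It follows that $\lie d\cap\lie w$ is a solvable ideal, and so equals $\lie v$. Consequently $[\lie u,\lie w]\subset\lie v$.

Let $\lie z$ be the radical of $\lie u/\lie v$. Since $[\lie z,\lie z]\subset\lie w/\lie v$, it is a nilpotent ideal of $\lie g/\lie v$ and thus lies in $\lie w/\lie v$. Therefore $\lie z$ is central in $\lie u/\lie v$ and meets $\lie d/\lie v$ trivially.

Write $\lie u/\lie v=\lie s\oplus\lie z$ and let $g\in G$ act on it by $(\sigma(g),\tau(g))$, where $\sigma(g)\in\Int(\lie s)$. The image of $G$ contains $\Int(\lie s)\times\{1\}$, and hence also every $(1,\tau(g))$. The space $\lie d/\lie v$ is the graph of a linear map $\lambda$ from a subspace of $\lie s$ to $\lie z$. This map is surjective because $\lie d$ generates $\lie u$. The graphs of the maps $\tau(g)\lambda$ belong to the compact orbit of $\lie d/\lie v$, all of whose members meet $\lie z$ trivially. So these maps are bounded, and so is $\tau(G)$.

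(3) By Lemma \ref{fixed} we may conjugate any Levi subalgebra so that $\lie a+\lie n\subset\lie j$. Then $\lie d/\lie v$ is an $(\lie a+\lie n)$-module, and in particular a sum of $\lie a$-weight spaces. Fix a simple restricted root $\alpha$. The weight spaces of $\lie u/\lie v$ whose weights have nonnegative $\alpha$-coefficient span a proper subalgebra, which cannot contain $\lie d/\lie v$. So $\lie d/\lie v$ contains a vector $y\ne0$ of weight $-\beta$, where $\beta$ is a positive root involving $\alpha$. Choose $\beta$ of minimal height.

Suppose that $\beta\neq\alpha$. Since $\lie n$ is generated by the simple root spaces, $y$ pairs nontrivially under the Killing form with some $[x_\gamma,x_\delta]$, where $x_\gamma,x_\delta$ are vectors for positive roots, $\gamma+\delta=\beta$, and $\delta$ involves $\alpha$. Then $[y,x_\gamma]$ is a nonzero vector in $\lie d/\lie v$ of weight $-\delta$, contradicting minimality.

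Thus $\beta=\alpha$. If $\vartheta$ is the Cartan involution, then $[\vartheta y,y]\in\lie d/\lie v$ is a nonzero multiple of the coroot of $\alpha$. As $\alpha$ was arbitrary, $\lie a\subset\lie d$, and then $\lie n=[\lie n,\lie a]\subset\lie d$.
\end{proof}

\subsection{The monodromy in the fiber}

Let $\lie b$ be the nilradical of $\lie e$.

\begin{lemma}\label{bounded}
The ideal $\lie b$ is Abelian and contains $\lie m$. The group $L$ acts on $\lie m$, on $\lie e/\lie m$ and on $\lie b$ through relatively compact groups.
\end{lemma}
\begin{proof}
For $g\in J$ choose $p\in\exp\lie a\exp\lie n$ such that $\sigma(gp^{-1})$ lies in the maximal compact subgroup of $\Int(\lie s)$. Since $\lie a+\lie n$ is contained in the ideal $\lie j\cap\lie d$ of $\lie j$, the element $p$ acts trivially on $\lie e/\lie m$. By Lemma \ref{structure}(2), $gp^{-1}$ acts on $\lie u/\lie v$ by a transformation in a fixed bounded set. As $\lie e/\lie m$ is a subquotient of $\lie u/\lie v$, the action of $L$ on it is bounded.

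Let $\mu$ be the $L$-invariant probability measure on $L/\Gamma\subset M$, and put
$$
B(\xi,\eta)=\int_{L/\Gamma}\omega(\xi_M,\eta_M)\,d\mu,\qquad \xi,\eta\in\lie l^\CC .
$$
Replacing $(\xi,\eta)$ by $(\Ad(g)\xi,\Ad(g)\eta)$, with $g\in J$, amounts to replacing $\omega$ by $g^*\omega$. Since $G$ is connected, $g^*\omega-\omega=d\theta$. The fields preserve $\mu$, so
$$
\int d\theta(\xi_M,\eta_M)\,d\mu=-\int\theta([\xi_M,\eta_M])\,d\mu .
$$
Therefore $B$ is $L$-invariant on pairs of commuting elements.

On $\lie m$ the form $B$ is positive of type $(1,1)$. Since $\lie m^{1,0}$ and $\lie m^{0,1}$ commute, $L$ acts unitarily on $\lie m$. For $\xi\in\lie m$ both $\ad\xi$ and $\mathcal J\ad\xi=\ad(\mathcal J\xi)$ are then skew-Hermitian on $\lie m$. So $\lie m$ is Abelian and $\lie m\subset\lie b$.

The elements of $\lie b$ act on $\lie m$ by nilpotent skew-Hermitian maps, so $[\lie b,\lie m]=0$. Hence the $B$-orthogonal of $\lie m$ in $\lie b$ is an $L$-invariant complement to $\lie m$. It embeds in $\lie e/\lie m$, so the action of $L$ on $\lie b$ is bounded. Finally, a nilpotent Lie algebra with bounded adjoint group is Abelian.
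\end{proof}

\begin{lemma}\label{finite}
The group $\Gamma$ acts on $\lie b$ through a finite group.
\end{lemma}
\begin{proof}
We use three classical results; see \cite[8.24, 3.5, 2.12]{Ra}.
\begin{itemize}
\item The closure of the product of a discrete subgroup and a connected solvable normal subgroup has solvable identity component (Auslander).
\item A lattice in a connected solvable group meets the nilradical in a lattice (Mostow).
\item The logarithms of the elements of a lattice in a simply connected nilpotent group span a lattice in the Lie algebra (Malcev).
\end{itemize}
Let $C$ be the identity component of the closure of $\exp(\lie b)\Gamma$ in $L$. It is solvable, $\Gamma\cap C$ is a lattice in it, and $\exp(\lie b)(\Gamma\cap C)$ is dense in it. The product of $\Gamma\cap C$ with the nilradical of $C$ is closed and contains this dense subgroup. So $C$ is nilpotent. Passing to its universal covering, we obtain an $\Ad(\Gamma)$-invariant lattice in $\lie c$. Let $\Gamma_0$ be the subgroup of finite index in $\Gamma$ which acts trivially on this lattice modulo $3$.

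The action of $G_{\lie u}$ on $\lie g/\lie u$ is trivial. So $\Gamma_0$ acts on $\lie g/\lie u$, and its image is dense in the image of the connected group $G$. Hence $\Gamma_0$ is generated by those $\gamma$ whose eigenvalues on $\lie g/\lie u$ have modulus less than $2$. For such $\gamma$ all eigenvalues on $\lie l$ have modulus less than $2$, by Lemma \ref{bounded} and because $\lie l/\lie e\subset\lie g/\lie u$. On $\lie c$, therefore, $(\Ad\gamma-1)/3$ is an integral matrix of spectral radius less than $1$, and so is nilpotent. Thus $\Ad\gamma$ is unipotent on $\lie b$, and by Lemma \ref{bounded} it is trivial there.
\end{proof}

\noindent
Let $\Gamma_1$ be the kernel of this action and $\pi:M_1=(G/H^\circ)/\Gamma_1\to M$ the corresponding finite covering. The right action of $\lie b$ descends to $M_1$. It gives CR-vector fields $\xi^r$, $\xi\in\lie b$, which commute with $G$.

\begin{lemma}\label{lift}
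If $M$ embeds in a compact K\"ahler manifold, or in a projective space, then so does $M_1$.
\end{lemma}
\begin{proof}
Let $f:M\to Z$ be an embedding and $\xi_1,\dots,\xi_n$ a basis of $\lie b$. Define
$$
f_1:M_1\to (TZ)^{\oplus n},\qquad f_1(x)=\bigl(d(f\circ\pi)\,\xi_j^r(x)\bigr)_{j}.
$$
This is a CR-map, because CR-vector fields take CR-functions to CR-functions. It lifts $f\circ\pi$, so it is an immersion inducing the given CR-structure. Replacing $x$ by $x\gamma$, with $\gamma\in\Gamma$, changes the injective map $\xi\mapsto d\pi\,\xi^r(x)$ by $\Ad\gamma$. Hence $f_1$ is injective. Now compactify $(TZ)^{\oplus n}$ to a projective bundle over $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{reduction}}

The implication (a)$\Rightarrow$(b) is clear.

\medskip\noindent
(b)$\Rightarrow$(c). Suppose first that the radical $\lie r$ of $\lie u$ is nilpotent. By Lemma \ref{structure} both $\lie r$ and $\lie a+\lie n$ then lie in $\lie j$ and map into $\lie b$. So on $M_1$ the fields from $\lie k$ together with the fields $\xi^r$ span the tangent space of the CR-orbit at the base point. They are everywhere tangent to the CR-orbits.

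Choose an $\Ad(\exp\lie k)$-invariant inner product on $\lie g$. The evaluation maps $\lie g\to T_xM_1$ induce a Riemannian metric which all of these fields preserve. The group they generate has an open orbit in a CR-orbit, and since it acts isometrically it is transitive on that CR-orbit. Thus the compact Lie group of isometric CR-automorphisms of $M_1$ has a dense orbit, and so is transitive. Averaging $\pi^*\omega$ gives (c).

In the general case we change the group. Let $\lie g^{\lie s}$ be the centralizer of $\lie s$. By Lemma \ref{structure}(2), $\lie g=\lie s+\lie g^{\lie s}+\lie v$. Choose a regular element $\zeta$ of the solvable algebra $\lie g^{\lie s}\cap\lie u=\lie g^{\lie s}\cap\lie r$, and let $\lie f$ be the Fitting null component of $\ad\zeta$ in $\lie g^{\lie s}$. The other Fitting component lies in $[\lie r,\lie r]\subset\lie v$, so $\lie g=\lie s+\lie f+\lie v$. Moreover $\lie f\cap\lie u$ is a Cartan subalgebra of $\lie g^{\lie s}\cap\lie r$, hence nilpotent.

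At each point of $M_1$ the values of the fields from $\lie v$ are among those of the fields $\xi^r$, $\xi\in\lie m$. So the simply connected group with Lie algebra $\lie s\oplus\lie f\oplus\lie m$, where $\lie m$ acts from the right, is transitive on $M_1$. For this group the role of $\lie u$ is played by the algebra of elements tangent to the CR-orbit at the base point. This is $\lie s\oplus(\lie f\cap\lie u)\oplus\lie m$, and its radical is nilpotent. The first case therefore applies to $M_1$. The last assertion of the theorem follows by using Lemma \ref{lift} twice.

\medskip\noindent
(c)$\Rightarrow$(a). An invariant form is real-analytic. Smooth CR-automorphisms need not be analytic, but the analytic structure for which the compact group acts analytically is all we need on $M'$. So let $M'$ be generic in a complexification $X$, and let $\omega$ be an analytic CR-K\"ahler form on $M'$.

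Locally write $\omega=d\theta_j$ with $\theta_j$ real and analytic. By the analytic Poincar\'e lemma for $\bar\partial_b$ there are complex analytic-coefficient forms $\alpha_j=\theta_j-dg_j$ which annihilate $T^{0,1}M'$. We view them as $(1,0)$-forms of $X$ along $M'$. Since $\Im\alpha_j$ is exact on $M'$, there are smooth real functions $\rho_j$ with $-i\partial\rho_j=\alpha_j$ along $M'$.

The forms $\alpha_j-\alpha_k$ are closed, hence locally differentials of holomorphic functions. So $\rho_j-\rho_k$ is, uniquely, the sum of a pluriharmonic function and a function vanishing to second order on $M'$. We remove the latter cocycle by a partition of unity. Then the forms $i\partial\bar\partial\rho_j$ glue to a closed $(1,1)$-form which restricts to $\omega$. Adding a large multiple of $i\partial\bar\partial\dist(\cdot,M')^2$ makes it positive near $M'$. After shrinking, $X$ is K\"ahler.

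Finally, let $n$ be the degree of $M'\to M$. Sending a point to its fiber embeds $M$ in the K\"ahler manifold of unordered $n$-tuples of distinct points of $X$. \qed

\section{Invariant Stein domains}

In this section $U=S'\times\lie z$ is the product of a compact simply connected semisimple group and a real vector space. Its Lie algebra is $\lie u$ and its complexification is $U^\CC$. The space $Y=U\backslash U^\CC$ is a simply connected symmetric space of nonpositive curvature, on which $U^\CC$ acts isometrically from the right. Its geodesics are the curves $t\mapsto U\exp(it\eta)x$ with $\eta\in\lie u$. The distance from $Ux$ to $Ux\exp(t\xi)$ is $O(|t|)$, and it is $O(\log|t|)$ if $\xi$ is a nilpotent element of $\lie s'^{\CC}$.

For compact groups the first lemma is due to Rothaus \cite{Rot} and to C\oe ur\'e and Loeb \cite{CL}. We include a proof which allows for the vector factor.

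\begin{lemma}\label{tube}
Let $p:D\to U^\CC$ be a connected Stein Riemann domain to which the left $U$-action lifts. Then $p$ is injective and $U\backslash D$ is a convex subset of $Y$. A $U$-invariant plurisubharmonic function on $D$ is either identically $-\infty$, or finite and convex.
\end{lemma}
\begin{proof}
Fix an $\Ad(U)$-invariant Hermitian norm on $\lie u^\CC$, and $r_0>0$ such that $\exp$ is locally biholomorphic on the ball of radius $r_0$. Let $\delta(x)$ be the supremum of all $r\le r_0$ such that the map $\xi\mapsto\exp(\xi)p(x)$, $|\xi|<r$, has a lift to $D$ sending $0$ to $x$. This is a boundary distance for the Stein Riemann domain $\{(x,\xi,x'):p(x')=\exp(\xi)p(x)\}$ over $D\times\lie u^\CC$. By Oka's theorem the invariant function $-\log\delta$ is plurisubharmonic.

Along a lift of $z\mapsto\exp(z\eta)p(x)$, with $\eta\in\lie u$, an invariant plurisubharmonic function depends only on $\Im z$. So on a lifted geodesic it is convex or identically $-\infty$. In particular,
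\begin{equation}\label{delta}
\text{on a lifted geodesic segment, $\delta$ attains its minimum at an endpoint.}
\end{equation}
The set of points of $U\backslash D$ which are joined to a given point by a lifted geodesic is open. It is closed by (\ref{delta}), and hence is everything. As geodesics in $Y$ are unique, $p$ is injective with convex image. Any two points lie in the interior of a common segment, which gives the last statement.
\end{proof}

\noindent
Call $\eta\in\lie u^\CC$ \emph{elliptic} if it is conjugate to an element of $\lie u$. Every $\xi\in\lie u^\CC$ has a Jordan decomposition $\xi=\eta_1+i\eta_2+\nu$ into commuting terms, where $\nu\in\lie s'^{\CC}$ is nilpotent and $\eta_1,\eta_2$ are simultaneously conjugate into $\lie u$.

\begin{proposition}\label{jordan}
Let $\Omega\subset U^\CC$ be a Stein domain with $U\Omega=\Omega$ and $\Omega\exp(\CC\xi)=\Omega$. Then $\Omega$ is right invariant under $\exp(\CC\eta_1)$, $\exp(\CC\eta_2)$ and $\exp(\CC\nu)$.
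\end{proposition}
\begin{proof}
After a right translation of $\Omega$ we may assume that $\eta_1,\eta_2\in\lie u$. Let $\lie t_0$ be their real span. For $\eta\in\lie t_0$ let $P_\eta$ be the parabolic group of all $x$ for which $\exp(it\eta)x\exp(-it\eta)$ converges as $t\to+\infty$. We claim that for $x\in\Omega\cap P_\eta$ and $s\ge0$,
\begin{equation}\label{ray}
\exp(is\eta)x\in\Omega\quad\text{and}\quad\delta(\exp(is\eta)x)\ge\delta(x).
\end{equation}

Choose $c\in\CC$ with $c\xi=\eta'+i\eta+c\nu$, where $\eta'\in\lie t_0$. Right multiplication by $\exp(-it\eta)$ moves the points $Ux\exp(tc\xi)$ and $U\exp(it\eta)x$ to
$$
Ux\exp(t\eta'+tc\nu)\quad\text{and}\quad U\exp(it\eta)x\exp(-it\eta).
$$
So their distance is $O(\log t)$. Let $\gamma_t:[0,t]\to Y$ be the geodesic from $Ux$ to $Ux\exp(tc\xi)$. By nonpositive curvature,
$$
\dist\bigl(\gamma_t(s),U\exp(is\eta)x\bigr)\le\frac st\,O(\log t)\longrightarrow0\qquad(t\to\infty).
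$$
Since $\delta$ is right invariant under $\exp(\CC\xi)$, (\ref{delta}) gives $\delta\ge\delta(x)$ on $\gamma_t$. Passing to the limit proves (\ref{ray}).

Now take $\eta\in\lie t_0$ generic, so that it has the same centralizer as $\lie t_0$. Since $U^\CC=UP_\eta$, there is a point $x=nm\in\Omega$ with $n$ in the unipotent radical of $P_\eta$ and $m$ in that centralizer. In
$$
\exp(is\eta)x=\bigl(\exp(is\eta)\,n\exp(-is\eta)\bigr)\cdot\exp(is\eta)m
$$
the first factor tends to $e$. By the uniform bound in (\ref{ray}), $x_1=\exp(is\eta)m$ lies in $\Omega$ for large $s$. This point centralizes $\lie t_0$, so (\ref{ray}) applies to it for every element of $\lie t_0$. Together with the $U$-invariance this yields $x_1\exp(\lie t_0^\CC)\subset\Omega$.

For $j=1,2$ let $\delta_j(x)$ be the radius of the largest disc about $0$ on which $x\exp(z\eta_j)\in\Omega$. The function $-\log\delta_j$ is plurisubharmonic and $U$-invariant, and equals $-\infty$ at $x_1$. By Lemma \ref{tube} it is identically $-\infty$. This proves the assertion for $\eta_1$ and $\eta_2$, and hence also for $\nu$.
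\end{proof}

\section{Globalization}

Now let $M=K/H$, where $K$ is compact and connected. No assumption is made on the CR-orbits. After passing to a finite covering of the group, $K=S\times T$ with $S$ simply connected and semisimple and $T$ a torus. Let $Q\subset K^\CC$ be the connected subgroup with Lie algebra $\lie q$; a priori it need not be closed. Let $\pr:\lie k^\CC\to\lie t^\CC$ be the projection, and put $\lie p=\pr(\lie q)$. Consider the following conditions.

\begin{itemize}
\item[(A)] $Q\cap K\subset H$.
\item[(B)] $\lie t_1=\lie p\cap\lie t$ is the Lie algebra of a subtorus $T_1$ of $T$, and $\lie q\cap(\lie s\oplus\lie t_1)^\CC$ is the Lie algebra of an algebraic subgroup of $K^\CC$.
\item[(R)] There is a rational alternating form $b$ on $\lie t/\lie t_1$ whose complex bilinear extension vanishes on $\lie p\times\lie p$ and which satisfies $b(\Re p,\Im p)>0$ for all $p\in\lie p\setminus\lie t_1^\CC$.
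\end{itemize}

\begin{theorem}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item[(1)] $M$ embeds in a compact K\"ahler manifold.
\item[(2)] Conditions {\rm(A)} and {\rm(B)} hold.
\item[(3)] $M$ is $K$-equivariantly CR-isomorphic to a standard orbit.
\end{enumerate}
In this case $HQ$ is closed and $K^\CC/HQ$ is a globalization of $M$. Likewise, embeddability in projective space is equivalent to {\rm(A)}, {\rm(B)} and {\rm(R)} together, and to $M$ being equivariantly a standard orbit over an Abelian variety.
\end{theorem}

\noindent
The implication (3)$\Rightarrow$(1) is clear. In the next three subsections we prove (1)$\Rightarrow$(2). Fix an embedding $f:M\to Z$ in a compact K\"ahler manifold $(Z,\omega)$. The complex linear map
$$
Df:\lie k^\CC\to T_{f(o)}Z,\qquad Df(\xi+i\eta)=df\,\xi_M(o)+\mathcal J\,df\,\eta_M(o),
$$
has kernel $\lie q$. The subalgebra $\lie u\subset\lie k$ generated by $\lie d$ is compact. Let $U=S'\times\lie z$ be its simply connected group, $\iota:U^\CC\to K^\CC$ the natural homomorphism, and $Q'\subset U^\CC$ the connected subgroup with Lie algebra $\lie q$.

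\subsection{Meromorphic continuation}

We use the following known results.
\begin{itemize}
\item[(E1)] Let $\Sigma$ be a generic submanifold of a complex manifold which is of finite type at a point. Near that point there is a wedge with edge $\Sigma$ to which all smooth CR-functions on $\Sigma$ extend holomorphically \cite{T}. Given finitely many such wedges, there is another one whose cone contains any prescribed vector of the convex hull of their cones \cite{AH}. The extensions are unique and smooth up to the edge, and satisfy the maximum principle; see \cite[Chapters VII, VIII]{BER}.
\item[(E2)] A meromorphic map from a Riemann domain over a Stein manifold to a compact K\"ahler manifold extends meromorphically to the envelope of holomorphy \cite{I}.
\item[(E3)] For closed positive $(1,1)$-currents on a polydisc, the mass on a given compact set is bounded by a constant times the mass on a suitable compact subset of a Hartogs figure \cite{FS}. Hence, by \cite{DG}, the components of the open set where a family of such currents on a Stein manifold has locally bounded mass are Stein.
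\end{itemize}

\begin{proposition}\label{continuation}
There are a Stein domain $\Omega=U\Omega Q'$ in $U^\CC$, a domain $W\subset\Omega$ with $e\in\overline W$, and meromorphic maps $F_k$, $k\in K$, from $\Omega$ to $Z$ with the following properties.
\begin{enumerate}
\item[(i)] $F_k(axq)=F_{k\iota(a)}(x)$ for $a\in U$ and $q\in Q'$.
\item[(ii)] The map $F(k,x)=F_k(x)$ is smooth on $K\times W$. As $x\to e$ in $W$, $F_k(x)$ tends to $f(k\cdot o)$, and the derivative of $F$ at $(e,x)$ along the left invariant field $(\eta,\xi)\in\lie k\oplus\lie u^\CC$ tends to $Df(\eta+\xi)$.
\item[(iii)] $W$ contains a curve $x_t\to e$ whose points commute with $U\cap Q'$.
\item[(iv)] The currents $F_k^*\omega$ have locally bounded mass on $\Omega$, uniformly in $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
The product map $U\times Q'\to U^\CC$ has constant rank. The image $\Sigma$ of a small neighborhood of $(e,e)$ is a generic analytic submanifold with tangent space $\lie u+\lie q$ at $e$. Locally it is the product of a CR-orbit of $M$ and a complex manifold, so it is of finite type. The formula $f_k(aq)=f(k\iota(a)\cdot o)$ defines smooth CR-maps on $\Sigma$. By compactness of $K$ we may take $\Sigma$ so small that, locally in $k$, they take their values in one coordinate ball of $Z$.

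Let $\Phi$ be the closure of $\Ad(U\cap Q')$. It is a compact group of automorphisms of $U^\CC$ preserving $\lie u$ and $\lie q$, and we may assume that it preserves $\Sigma$. In exponential coordinates take a wedge as in (E1) and a vector in $i\lie u$ pointing into it. The $\Phi$-average $v_0$ of this vector is a convex combination of finitely many of its translates. By (E1) there is therefore a connected wedge $W$ of extension which contains $x_t=\exp(tv_0)$ for small $t>0$. (If $v_0$ is tangent to $\Sigma$, then $W$ is a full neighborhood of $e$.) This gives (iii).

Let $F_k$ be the extension of $f_k$ to $W$. By uniqueness it does not depend on the chart. The extension operator is linear and bounded in the supremum norm, so it commutes with differentiation in $k$. This and the smoothness up to the edge give (ii). The infinitesimal form of (i) holds on the edge, and so on $W$ by uniqueness. Thus (i) holds near each point of $W$ for $a$ and $q$ close to $e$.

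Consider the sheaf on $U^\CC$ whose sections over an open set are the families, indexed by $K$, of holomorphic maps from that set to $Z$. Its \'etale space is Hausdorff. The group $U\times Q'$ acts on this space, the pair $(a,q)$ sending a family $(\Psi_k)$ to the family $x\mapsto\Psi_{k\iota(a)}(a^{-1}xq^{-1})$. Let $D$ be the component containing the germs of $(F_k)$ over $W$. By the local form of (i), it is preserved by all $(a,q)$ near the identity, and hence by the connected group $U\times Q'$.

So $D$ is an equivariant Riemann domain over $U^\CC$ carrying maps $F_k$ which satisfy (i). The action extends to its envelope of holomorphy, which by Lemma \ref{tube} is a domain $\Omega\subset U^\CC$. By (E2) the $F_k$ extend to $\Omega$, and (i) persists.

The open set where (iv) holds contains $W$ by (ii), and is invariant by (i). Using (E3), we replace $\Omega$ by the component of this set which contains $W$.
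\end{proof}

\begin{corollary}
Condition {\rm(A)} holds.
\end{corollary}
\begin{proof}
The polar decomposition shows that $\iota^{-1}(K)=U$. So every element of $Q\cap K$ is $\iota(g)$ for some $g\in U\cap Q'$. By (i), $F_{\iota(g)}(x)=F_e(gxg^{-1})$. Evaluating at $x_t$ and letting $t\to0$ gives $f(\iota(g)\cdot o)=f(o)$. As $f$ is injective, $\iota(g)\in H$.
\end{proof}

\subsection{An invariant current}

Average the left translates of $F_e^*\omega$ over the products of $S'$ with larger and larger balls in $\lie z$. By (iv) a subsequence converges to a $U$-invariant closed positive $(1,1)$-current $\Theta$ on $\Omega$. By (i) its contraction with every left invariant field from $\lie q$ vanishes. If $K'$ is the closure of $\iota(U)$ in $K$, then the averaging measures converge to the Haar measure of $K'$. Therefore
\begin{equation}\label{average}
\Theta=\int_{K'}F_k^*\omega\,dk\qquad\text{on }W.
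\end{equation}

The pullback of $\omega$ by $k\mapsto f(k\cdot o)$ has a class $b\in H^2(K,\RR)=\bigwedge^2\lie t^*$. It is rational if $[\omega]$ is rational. By means of $\pr$ we regard $b$ as a complex bilinear form on $\lie k^\CC$. For $x\in U^\CC$ we denote by $w=s+iy$ its component in $\lie z^\CC$. We write $\partial_\xi$ for the left invariant $(1,0)$-field defined by $\xi\in\lie u^\CC$.

\begin{lemma}\label{potential}
There is a plurisubharmonic function $\varphi=u+b(y,s)$ on $\Omega$ with $i\partial\bar\partial\varphi=\Theta$, where $u$ is $U$-invariant and is a finite convex function on $U\backslash\Omega$.
\end{lemma}
\begin{proof}
By Lemma \ref{tube} the Stein manifold $\Omega$ has the homotopy type of $S'$, which is $2$-connected. So $\Theta$ has a potential $\varphi$, which we average over $S'$.

For $v\in\lie z$ the derivative $v\varphi$ is pluriharmonic. It is therefore the real part of an $S'$-invariant holomorphic function $h_v$, which we choose to depend linearly on $v$. By convexity the map $w:\Omega\to\lie z^\CC$ has connected fibers and its image is a convex tube. So $h_v$ is a function of $w$ alone.

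Since $v'v\varphi=vv'\varphi$, we have $\partial_{v'}h_v-\partial_vh_{v'}=2i\,b_0(v,v')$ for a real alternating form $b_0$ on $\lie z$. It follows that $h_v=\partial_vg-i\,b_0(w,v)$ with $g$ holomorphic on the tube. After subtracting $\Re g$ from $\varphi$ we have $v\varphi=b_0(y,v)$. Thus $u=\varphi-b_0(y,s)$ is $U$-invariant, and
$$
\Theta(v,v')=i\bigl(\partial_v(v'\varphi)-\partial_{v'}(v\varphi)\bigr)=b_0(v,v').
$$
Let $x\to e$ in (\ref{average}). We find that $b_0(v,v')$ is the mean over $K'$ of the pullback of $\omega$, evaluated on the commuting left invariant fields $v$ and $v'$. Exact forms do not contribute to this mean, so $b_0=b$ on $\lie z$.

For $\eta\in\lie u$ the function $b(y,s)$ is affine along $z\mapsto\exp(z\eta)x$, since $b$ is alternating. So $u$ is subharmonic along these curves. As in Lemma \ref{tube}, it is finite and convex.
\end{proof}

\noindent
Being convex and locally bounded above, $u$ is continuous. Prolonging geodesics slightly beyond a fixed point $x_0\in\Omega$ shows that
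\begin{equation}\label{lower}
u(x)\ge-C\bigl(1+\dist(Ux,Ux_0)\bigr).
\end{equation}

For $\xi\in\lie q$ the function $\partial_\xi\varphi$ is holomorphic, because the contraction of $\Theta$ with $\partial_\xi$ vanishes. It is $S'$-invariant, and $v(\partial_\xi\varphi)=b(\xi,v)/2i$ for $v\in\lie z$. As $U$-invariant holomorphic functions are constant,
\begin{equation}\label{derivative}
\partial_\xi\varphi=\frac1{2i}\,b(\xi,w)+c(\xi),\qquad\xi\in\lie q,
\end{equation}
for a linear form $c$ on $\lie q$. Write $\xi=\xi_1+i\xi_2$ with $\xi_1,\xi_2\in\lie u$. Integration of (\ref{derivative}) gives, for real $t$,
\begin{equation}\label{quadratic}
u(x\exp t\xi)=u(x)+2t\bigl(b(\xi_1,y)+\Re c(\xi)\bigr)+t^2\,b(\xi_1,\xi_2).
\end{equation}

\begin{lemma}\label{riemann}
For $\xi,\eta\in\lie q$ we have $b(\xi,\eta)=0$ and $b(\Re\xi,\Im\xi)\ge0$.
\end{lemma}
\begin{proof}
By (\ref{lower}) the left side of (\ref{quadratic}) is bounded below by $-O(|t|)$. This gives the inequality.

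If $\xi$ is nilpotent, then the terms involving $b$ vanish and the lower bound is $-O(\log|t|)$. Applying this to $\xi$ and to $i\xi$ shows that $c(\xi)=0$. The algebra $[\lie q,\lie q]$ is spanned by nilpotent elements, so $c$ vanishes on it. On the other hand, by (\ref{derivative}),
$$
c([\xi,\eta])=\partial_\xi\partial_\eta\varphi-\partial_\eta\partial_\xi\varphi=i\,b(\xi,\eta).\qedhere
$$
\end{proof}

\subsection{Algebraicity}

Let $\lie q_1$ be the null space of the semipositive Hermitian form $\frac i2b(\xi,\bar\eta)$ on $\lie q$. It contains $[\lie q,\lie q]$, so it is a subalgebra. It also contains every $\xi\in\lie q$ with $\pr(\xi)\in\lie t$.

\begin{proposition}\label{algebraic}
The subalgebra $\lie q_1$ is algebraic in $K^\CC$.
\end{proposition}
\begin{proof}
Let $\xi\in\lie q_1$ have the Jordan decomposition $\eta_1+i\eta_2+\nu$ in $\lie u^\CC$. We first show that its three terms belong to $\lie q_1$.

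By Lemma \ref{riemann}, $b(\xi,\lie q+\bar{\lie q})=0$. Since $\lie q+\bar{\lie q}$ generates $\lie u^\CC$, it projects onto $\lie z^\CC$. So $\xi$ belongs to the Lie algebra of $U_0^\CC$, where $U_0=S'\times\lie z_0$ and $\lie z_0$ is the kernel of $b$ on $\lie z$. The function $\varphi$ is $U_0$-invariant, and $\partial_\xi\varphi=c(\xi)$. For $w_0\in\lie z^\CC$ consider
$$
\Omega^\sharp=\{(x,\tau)\in U_0^\CC\times\CC:\ xw_0\in\Omega,\ \Im\tau>\varphi(xw_0)\}.
$$
If this set is nonempty, it is Stein, and it is connected by the convexity of $U\backslash\Omega$. It is left invariant under $U_0\times\RR$ and right invariant under the complex one-parameter group generated by $(\xi,2ic(\xi))$.

Write $2ic(\xi)=a_1+ia_2$ with $a_1,a_2$ real. Proposition \ref{jordan}, applied for every $w_0$, shows that on all of $\Omega$
$$
\varphi(x\exp z\eta_j)=\varphi(x)+a_j\Im z,\qquad\varphi(x\exp z\nu)=\varphi(x).
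$$
Thus $\eta_1$, $\eta_2$ and $\nu$ are null directions of $\Theta$. The integrand in (\ref{average}) is semipositive and continuous in $k$, so $dF_e$ annihilates these directions on $W$. By (ii) they lie in $\ker Df=\lie q$. Their images under $\pr$ are real, so they lie in $\lie q_1$.

Next let $\eta\in\lie q_1$ be elliptic, and write $\eta=v+\eta'$ with $v\in\lie z$ and $\eta'\in\lie s'^{\CC}$. Let $\mathbb T$ be the closure in $K\times S'^{\CC}$ of the one-parameter group $(\iota\exp tv,\exp t\eta')$. It is a compact torus. On that one-parameter group (i) gives
$$
F_k(xg)=F_e(x),\qquad(k,g)=(\iota\exp tv,\exp t\eta').
$$
For fixed $x\in W$ this identity extends by continuity to all $(k,g)\in\mathbb T$ near the identity. Differentiate it and let $x\to e$. We obtain $Df(\zeta+\zeta')=0$ for all $(\zeta,\zeta')$ in the Lie algebra of $\mathbb T$.

The homomorphism $(k,g)\mapsto k\iota(g)$ maps $\mathbb T$ onto the closure of $\exp(\RR\eta)$ in $K^\CC$. The Lie algebra of this compact torus therefore lies in $\lie q$. It has real image under $\pr$, so it lies in $\lie q_1$. Its complexification is an algebraic subalgebra containing $\eta$.

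Since $\CC\nu$ is algebraic as well, $\lie q_1$ is spanned by algebraic subalgebras. It is therefore algebraic \cite[\S7]{B}.
\end{proof}

\noindent
It follows that $\pr(\lie q_1)=\lie t_1^\CC$ for the Lie algebra $\lie t_1$ of a subtorus. This is the null space of the Hermitian form on $\lie p$. Real vectors are null, so $\lie p\cap\lie t=\lie t_1$ and $\lie q_1=\lie q\cap(\lie s\oplus\lie t_1)^\CC$. This proves (B).

Suppose that $Z$ is a projective space, so that $b$ can be taken rational. The $b$-orthogonal $\lie t_1^\perp$ of $\lie t_1$ in $\lie t$ is then a rational subspace. By Lemma \ref{riemann} it contains $\Re\lie p$, and in particular $\lie t_1$. So $b$ descends to $\lie t_1^\perp/\lie t_1$. Any rational extension to $\lie t/\lie t_1$ satisfies (R). This completes the proof of (1)$\Rightarrow$(2).

\subsection{Construction of the standard orbit}

It remains to prove (2)$\Rightarrow$(3). Write $T=T_1\times T_2$ and $K_1=S\times T_1$, and let $\pi:K^\CC\to T_2^\CC$ be the projection. Then $\lie p=\lie t_1^\CC\oplus\lie p_2$, where $\lie p_2\subset\lie t_2^\CC$ and $\lie p_2\cap\lie t_2=0$. Hence $\pi(Q)=\exp\lie p_2$ is a closed vector subgroup which meets $T_2$ trivially, and $\pi(H)$ is finite.

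As $\pi(Q)$ is simply connected, $Q_1=Q\cap K_1^\CC$ is connected. By (B) it is algebraic. Put $\widehat H=HQ$. If $hq\in K_1^\CC$, then $\pi(q)\in T_2$, so $\pi(q)=\pi(h)=e$. Therefore
$$
\widehat H_1:=\widehat H\cap K_1^\CC=(H\cap K_1)\,Q_1 .
$$
This is a finite extension of $Q_1$, and so is algebraic.

Let $N$ be the quotient by $\widehat H_1$ of its normalizer in $K_1^\CC$, and put $\Pi=\pi(\widehat H)$. A holomorphic homomorphism $\chi:\Pi\to N$ is defined by $\chi(a)=g\widehat H_1$ for $(g,a)\in\widehat H$. The linear algebraic group $K_1^\CC\times N$ acts transitively on $K_1^\CC/\widehat H_1$ by $(g,n)\cdot x\widehat H_1=gxn^{-1}\widehat H_1$. By Chevalley's theorem \cite[\S5]{B} this space is the orbit of a point $y_0\in\PP(E_0)$, for some representation $E_0$ of $K_1^\CC\times N$.

Next put $V_0=\lie t_2^\CC/\lie p_2$. It contains $\lie t_2$ as a real subspace, and $T_2^\CC/\Pi=V_0/\Lambda_0$ for a rational lattice $\Lambda_0\subset\lie t_2$. Choose a complex vector space $V=V_0\oplus V_1$ and a lattice $\Lambda'$ in a real complement of $\lie t_2$ in $V$. For now $V_1=0$ will do. Put $A=T_2^\CC\times V_1$, so that $A/\Pi=V/\Lambda_0$. Lift the free Abelian group $\Lambda'$ to a subgroup of $A$, and extend $\chi$ to $\Pi'=\Pi\times\Lambda'$ by making it trivial on $\Lambda'$. Then
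$$
E=A\times_{\Pi'}E_0\ \longrightarrow\ A/\Pi'=V/(\Lambda_0\oplus\Lambda')
$$
is a homogeneous vector bundle over a compact torus.

The group $K_1^\CC\times A$ acts on $\PP(E)$, and the isotropy group of $[e,y_0]$ is $\widehat H\Lambda'$. In particular $\widehat H$ is closed, and the isotropy algebra in $\lie k^\CC$ is $\lie q$. Since $T_2$ maps into $\lie t_2/\Lambda_0$, the isotropy group in $K$ is $K\cap\widehat H$, and this equals $H$ by (A). So the $K$-orbit of $[e,y_0]$ is CR-isomorphic to $M$.

\bigskip\noindent
Finally assume (R), and view $b$ as a rational form on $\lie t_2$. It is positive of type $(1,1)$ on the maximal complex subspace $V_c=\Re\lie p_2$ of $\lie t_2\subset V_0$. Give the real vector space $V=\lie t_2\oplus\lie t_2^*$ the rational symplectic form
$$
\tilde b\bigl((v,\lambda),(v',\lambda')\bigr)=b(v,v')+\lambda'(v)-\lambda(v').
$$
Then $V=V_c\oplus V_c^\perp$ and $\lie t_2=V_c\oplus R$, where $R=\lie t_2\cap V_c^\perp$. If $\dim V_c^\perp=2n$, then $r=\dim R\le n$.

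There is a constant K\"ahler form on $\CC^n$ whose restriction to $\RR^r$ is isomorphic to $b|_R$: prescribe the imaginary part of a Hermitian matrix and take its real part large. By Witt's theorem this isomorphism extends to a symplectic isomorphism $V_c^\perp\cong\CC^n$. We use it to give $V=V_c\oplus V_c^\perp$ a complex structure.

Now $\tilde b$ is positive of type $(1,1)$ and $R$ is totally real in $V_c^\perp$. So the complex span of $\lie t_2$ is identified with $V_0$. If $\Lambda'$ is a rational lattice in $\lie t_2^*$, then $V/(\Lambda_0\oplus\Lambda')$ is an Abelian variety and $\PP(E)$ is projective. This completes the proof of Theorem \ref{criterion}. \qed

\section{Classification}

\subsection{Proof of the Main Theorem}

Suppose that $M$ embeds in a compact K\"ahler manifold. By Theorem \ref{reduction} some finite covering is homogeneous under a compact group and still embeds in a compact K\"ahler manifold. By Theorem \ref{criterion} this covering is a standard orbit. The same argument applies in the projective case.

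Conversely, let $M'\subset Z=\PP(E)$ be a standard orbit and $M'\to M$ a covering of degree $n$. Sending a point to its fiber embeds $M$ in the smooth part of the symmetric product $Z^n/\mathfrak S_n$. This is a compact K\"ahler space \cite{V}, and resolving its singularities by blowing up gives a compact K\"ahler manifold containing $M$. If $Z$ is projective, then so is the symmetric product. \qed

\subsection{Consequences}

The first consequence needs neither a covering nor a condition on the CR-orbits. It shows that, for manifolds with finite fundamental group, the projective orbits considered in \cite{GH} account for all embeddable examples.

\begin{corollary}
A compact homogeneous CR-manifold with finite fundamental group embeds in a compact K\"ahler manifold if and only if it is CR-isomorphic to an orbit of a compact linear group in a projective space.
\end{corollary}
\begin{proof}
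Take $G$ simply connected. Then $H$ has finitely many components, so by Montgomery's theorem \cite{Mo} a maximal compact subgroup $K$ acts transitively. This group is simply connected, hence semisimple. In the construction above the torus is then a point.
\end{proof}

\noindent
The second consequence concerns arbitrary CR-maps.

\begin{corollary}
Let $M=G/H$ be a compact homogeneous CR-manifold with a dense CR-orbit. There is an equivariant CR-fibration $M\to M^\sharp=G/H^\sharp$ such that $M^\sharp$ is finitely covered by a standard orbit, and every smooth CR-map from $M$ to a compact K\"ahler manifold factors through a CR-map on $M^\sharp$. The same holds with projective spaces and standard orbits over Abelian varieties.
\end{corollary}
\begin{proof}
The class of maps $f$ in question is closed under finite products and under composition with elements of $G$. Let $H^\sharp$ be the set of $g$ with $f(g\cdot o)=f(o)$ for all such $f$, and let $\lie q^\sharp\subset\lie g^\CC$ be the intersection of the kernels of the maps $Df$.

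By translation invariance $H^\sharp$ is a closed subgroup. Likewise $\lie q^\sharp$ consists of the left invariant fields on $G$ which annihilate the pullbacks of all local holomorphic functions. So it is an $\Ad(H^\sharp)$-invariant subalgebra containing $\lie q$, and $\lie q^\sharp\cap\lie g=\lie h^\sharp$. It defines a CR-structure on $M^\sharp$ with a dense CR-orbit, and every $f$ descends to a CR-map on $M^\sharp$.

By compactness a finite product of these maps is an immersion of $M^\sharp$ inducing its CR-structure. Finitely many further factors make it injective. Now apply the Main Theorem.
\end{proof}

\subsection{Examples}

All of the following manifolds are of finite type. In the first three $H$ is trivial, and $\nu\ne0$ denotes a nilpotent element of $\lie{sl}_2(\CC)$.

\bigskip\noindent
{\bf Example 1.} Let $K=\SU_2$ and let $\lie q$ be a Cartan subalgebra of $\lie{sl}_2(\CC)$ with $\lie q\neq\bar{\lie q}$. Then $Q\cap K=\{\pm1\}$, so (A) fails. These are Rossi's spheres \cite{Ros}.

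\bigskip\noindent
{\bf Example 2.} Let $K=\SU_2\times S^1$ and $\lie q=\CC(\nu+v)$, where $0\ne v\in\lie t$. Then $M$ is globalized in the quotient of $\SL_2(\CC)$ by a cyclic unipotent group, as in \cite[\S6.1]{GH}. The projection to $\PP_1$ provides a CR-K\"ahler form, so $M$ lies in a K\"ahler manifold. But $\lie t_1=\lie t$ and $\lie q$ is not algebraic. So (B) fails, and $M$ lies in no compact K\"ahler manifold.

\bigskip\noindent
{\bf Example 3.} Let $K=\SU_2\times(S^1)^2$ and $\lie q=\CC(\nu+v_1+iv_2)$, where $v_1,v_2$ is a basis of $\lie t$. Here $\lie t_1=0$, and (A), (B) and (R) hold. So $M$ embeds in projective space. It does not do so $K$-equivariantly, since $\lie q$ is not algebraic. As $M$ has CR-dimension one and is of finite type, no finite covering splits off a complex torus. Thus the products in the Borel--Remmert theorem have to be replaced by bundles.

\bigskip\noindent
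{\bf Example 4.} Let $C=\CC/\Lambda$ be an elliptic curve. The group $\SU_2\ltimes(\CC^2)^*$ acts transitively on $S^3\times C$ by $(z,t)\mapsto(gz,t+\lambda(z))$. This action commutes with the involution $(z,t)\mapsto(-z,-t)$. The quotient $M$ is homogeneous and embeds in projective space. Its fundamental group $\Lambda\rtimes\ZZ_2$ is infinite with trivial center, so no compact group acts transitively on it. Thus the finite covering in the Main Theorem cannot be omitted.

\end{document}
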